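# Encounter-based model of a run-and-tumble particle in any dimension: absorption at sticky boundaries of general shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the encounter-based model of a run-and-tumble particle (RTP) with sticky boundaries from an interval to any bounded convex or $C^2$ domain in $\mathbb R^d$. Absorption occurs when the time spent attached to the wall exceeds a random threshold. We obtain the joint law of the absorption time and position, and hence the mean first passage time (MFPT) and splitting probabilities, for every threshold distribution. We then prove explicit two-sided bounds on the MFPT that hold at all tumbling rates and are equalities when $d=1$. On an interval, the MFPT is known to depend on the threshold only through its mean. We show that a convex domain has this property if and only if it is a ball, whereas every annulus or spherical shell has it at a special tumbling rate. For short runs we recover the Brownian encounter-based model, uniformly in the threshold distribution. Finally, when different parts of the wall have separate thresholds, the MFPT is finite if and only if the smallest threshold has finite mean.

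## 1. Introduction

Bressloff [1] formulated an encounter-based model of an RTP that moves at speed $v$ in an interval $[0,L]$ with sticky ends. The particle reverses at a rate $\alpha_1$ in the bulk and $\gamma_1$ at a wall. It is absorbed when its occupation time $A(t)$ of the walls crosses a random threshold $\widehat A$, with $\mathbb P[\widehat A>a]=\Psi(a)$. The model combines Angelani's sticky boundary conditions [2] with Grebenkov's approach to surface reactions [3]. Its central result is the MFPT from the midpoint,

$$
\tau^\Psi(L/2)=\frac{L}{2v}+\frac{\alpha_1L^2}{4v^2}+\Big(1+\frac{\gamma_1L}{v}\Big)\mathbb E[\widehat A].\tag{1.1}
$$

Ref. [1] also obtained the splitting probabilities, for a shared threshold and for one threshold at each end. It left higher dimensions as an open problem.

Later work on sticky RTPs has added more general boundary rules, a stochastic calculus derivation and resetting, all in one dimension [4–6]. For an active Brownian particle at a flat wall, the MFPT has been expressed in terms of arrival statistics that are taken as given [7]. For higher-dimensional RTPs between parallel non-absorbing walls, the bound fraction has been analyzed in Refs. [8,9]. Curvature effects on accumulation have been studied with a Fokker–Planck model [10], and MFPTs to totally absorbing targets have been derived in the limit of short runs [11]. To our knowledge, no analog of equation (1.1) has been obtained for a bounded domain in $d\ge2$.

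There are two obstacles. First, the mean duration of an excursion from the wall now depends on where it starts. Second, a tumbling particle leaves the wall isotropically. The invariance of mean path lengths [12], which requires emission according to the cosine law, therefore does not apply.

In this paper we treat general domains. Let $\alpha$ and $\gamma$ be the tumbling rates in the bulk and at the wall, $\lambda=v/\alpha$ the mean run length, and $u(x)$ the mean time to reach the wall from $x$. Our results are the following.

(i) The MFPT and splitting probabilities are given exactly by equations (4.2) and (4.3), for every starting point and every $\Psi$.

(ii) Suppose that at each wall point the domain is touched by a ball of radius $r$ that it contains, and by a ball of radius $R$ that contains it. Then, for all $\alpha$, $\gamma$, $x$ and $0<\mathbb E[\widehat A]<\infty$,

$$
1+\frac{\gamma}{v}c_d\,r\;\le\;\frac{\tau^\Psi(x)-u(x)}{\mathbb E[\widehat A]}\;\le\;1+\frac{\gamma}{v}\left(\sqrt{\lambda^2+2c_d\lambda R+R^2/d}-\lambda\right),\tag{1.2}
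$$

where $c_d=\Gamma(d/2)/[\sqrt\pi\,\Gamma((d+1)/2)]$. For $d=1$ both sides reduce to the coefficient in (1.1).

(iii) Balls are the only convex domains in which the MFPT depends on $\Psi$ only through $\mathbb E[\widehat A]$. This is false without convexity.

(iv) In a smooth domain with $\lambda\to0$, the model reduces to the Brownian model of Ref. [3] with local time threshold $\gamma\lambda\widehat A/\sqrt d$, uniformly in $\Psi$ and $\gamma$.

(v) With separate thresholds $\widehat A_1,\dots,\widehat A_N$, the MFPT is finite if and only if $\mathbb E[\min_j\widehat A_j]<\infty$. We find its leading behavior for large thresholds, and its exact value for the two-threshold model of Ref. [1].

We define the model in §2 and construct the occupation time propagator in §3. The construction separates bulk excursions from bound periods, as in the renewal approach of Refs. [6,7]. Results (i)–(iv) are derived in §4 and result (v) in §5. The three longer proofs are given in the appendices.

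## 2. Run-and-tumble particle in a bounded domain with a sticky boundary

Let $\Omega\subset\mathbb R^d$ be a bounded connected open set that is convex or has a $C^2$ boundary, with outward normal $\mathbf n$. In the bulk, $dX/dt=v\omega$. At rate $\alpha$ the direction $\omega$ is redrawn from the uniform distribution on the unit sphere, whose averages we denote by $\langle\cdot\rangle$. The initial direction is also uniform.

On reaching $\partial\Omega$ the particle stops, and it then tumbles at rate $\gamma$. Each tumble at the wall starts an *excursion*, which ends at the next arrival at the wall. If the new direction points into the wall, the excursion has zero duration. For $d=1$ half of the tumbles are reversals, so we recover the model of Ref. [1] with $\alpha=2\alpha_1$ and $\gamma=2\gamma_1$.

### 2.1. Excursions in Laplace space

For $x\in\overline\Omega$, let $\rho(x,\omega)=\inf\{t>0:x+t\omega\notin\Omega\}$. A run ends either with a tumble in the bulk or at the wall. The two outcomes are described by the operators

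$$
K_sf(x)=\Big\langle\int_0^{\rho}e^{-(\alpha+s)t/v}f(x+t\omega)\frac{dt}{\lambda}\Big\rangle,\qquad W_sf(x)=\big\langle e^{-(\alpha+s)\rho/v}f(x+\rho\omega)\big\rangle,\tag{2.1}
$$

where $s\geq0$ is conjugate to time. We drop the subscript when $s=0$. In the supremum norm, $\|K_s\|\le1-e^{-\mathrm{diam}(\Omega)/\lambda}<1$.

Let $T_0$ and $Y_0$ be the time and position of the first arrival at the wall. Summing over the number of runs gives

$$
H_sf(x)\equiv\mathbb E_x[e^{-sT_0}f(Y_0)]=\sum_{n\ge0}K_s^nW_sf(x).\tag{2.2}
$$

The mean duration of one run is $K1/\alpha$, so $u(x)=\mathbb E_x[T_0]$ satisfies

$$
w\equiv1+\alpha u=\sum_{n\ge0}K^n1 .\tag{2.3}
$$

Thus $w$ is the mean number of runs. For $x\in\partial\Omega$ these formulas describe one excursion. We write $P_sf$ for the restriction of $H_sf$ to $\partial\Omega$, so that $P$ is the Markov operator of successive wall positions. We need two properties of these operators.

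*Continuity.* For each $x\in\overline\Omega$, the function $\rho(\cdot,\omega)$ is continuous at $x$ unless the ray is tangent to the wall. The tangent directions form a null set. This follows from Sard's theorem in the $C^2$ case, while in the convex case they lie on the boundary of a convex cone. Hence $K$, $W$ and $H$ preserve continuity, and $u$ is continuous on $\overline\Omega$.

*Mixing.* Between mutually visible points, the kernel of $K$ is $k(x-x')$, where

$$
k(x)=\frac{e^{-|x|/\lambda}}{\lambda|S^{d-1}|\,|x|^{d-1}}.\tag{2.4}
$$

Fix an open ball $B_0\subset\Omega$. The function $\sum_nK^n1_{B_0}$ is lower semicontinuous, and it is positive on $\overline\Omega$ because $\Omega$ is connected. It therefore has a positive lower bound, as does $k(x-x')$ on $B_0\times B_0$. It follows that

$$
\sum_{n\ge1}K^nW(x,\cdot)\ \ge\ \sum_{n\ge0}K^n1_{B_0}K1_{B_0}W(x,\cdot)\ \ge\ \epsilon\nu_0
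$$

for some $\epsilon>0$ and some probability measure $\nu_0$, both independent of $x$. Moreover, at least half of the directions at a wall point have $\rho=0$. Hence

$$
P(y,\cdot)\ge\tfrac12\delta_y+\epsilon\nu_0,\qquad y\in\partial\Omega.\tag{2.5}
$$

By Doeblin's argument, $P$ contracts $\sup f-\inf f$ by a factor $1-\epsilon$. It has a unique invariant probability measure $\nu$, and $P^nf\to\int f\,d\nu$ uniformly at a geometric rate for every bounded $f$.

### 2.2. First passage to the wall of a ball

The bulk generator is $\mathcal LF=v\omega\cdot\nabla F+\alpha(\langle F\rangle-F)$. It satisfies

$$
\mathcal L(x+\lambda\omega)=0,\qquad\mathcal L(|x|^2+2\lambda x\cdot\omega)=2\lambda v.\tag{2.6}
$$

Let $\Omega$ be the ball $|x|<R$, and let $\mu_*=\omega\cdot\mathbf n$ at the moment of arrival. Optional stopping in the second identity gives

$$
u(x)=\frac{R^2-|x|^2}{2\lambda v}+\frac Rv\,\mathbb E_x[\mu_*].\tag{2.7}
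$$

On the wall, therefore, $u=mR/v$, where $m$ is the mean arrival cosine of an excursion. For $d=1$ we have $m=1$. In Appendix A we prove that in every dimension

$$
m\ge c_d,\qquad m^2+\frac{2\lambda}{R}(m-c_d)\le\frac1d,\tag{2.8}
$$

where $c_d=\langle|\omega_1|\rangle$ is the constant in (1.2). Equivalently, the value of $w$ on the wall lies between the mean and the root mean square of $1+R|\omega_1|/\lambda$.

## 3. Occupation time propagator

Let $A(t)$ be the time spent attached to the wall up to time $t$, and let $t(a)=\inf\{t:A(t)>a\}$. For $n\ge1$, denote the duration and end point of the $n$th excursion by $T_n$ and $Y_n$. The number $n(a)$ of wall tumbles up to occupation time $a$ is a Poisson process of rate $\gamma$, independent of the sequence $(T_n,Y_n)$. Moreover,

$$
t(a)=a+\sum_{n=0}^{n(a)}T_n,\qquad Y(a)\equiv X(t(a))=Y_{n(a)}.\tag{3.1}
$$

Conditioning on $n(a)$ and using the strong Markov property, we find

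$$
\mathbb E_x[e^{-st(a)}f(Y(a))]=\sum_{n\ge0}e^{-(s+\gamma)a}\frac{(\gamma a)^n}{n!}H_sP_s^nf(x)=H_se^{-aM_s}f(x),\tag{3.2}
$$

where

$$
M_s=s+\gamma(1-P_s).\tag{3.3}
$$

Since $da=dt$ while the particle is bound, (3.2) is the Laplace transform in $t$ of the bound-state propagator of Ref. [1], integrated against $f$. The bounded operator $M_s$ plays the role that the Dirichlet-to-Neumann operator has for diffusion [3]. In particular, $Y(a)$ is a jump process with generator $-M$.

Now let $\widehat A$ be a positive, finite threshold that is independent of the motion. The absorption time is $\mathcal T=t(\widehat A)$. Writing $\widetilde\psi(z)=\mathbb E[e^{-z\widehat A}]$, also for operator arguments, we obtain the joint law of the absorption time and position:

$$
\mathbb E_x[e^{-s\mathcal T}f(X(\mathcal T))]=H_s\,\widetilde\psi(M_s)f(x).\tag{3.4}
$$

## 4. MFPT and splitting probabilities for a general threshold

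### 4.1. Exact formulas

For $n\ge1$ we have $\mathbb E_x[T_n]=HP^{n-1}u(x)$ and $\mathbb P[n(a)\ge n]=\gamma\int_0^a\mathbb P[n(a')=n-1]\,da'$. Taking expectations in (3.1) and averaging over the threshold gives

$$
\tau^\Psi(x)=u(x)+\mathbb E[\widehat A]+\gamma\int_0^\infty\Psi(a)\,He^{-aM}u(x)\,da.\tag{4.1}
$$

Set $\bar u=\int u\,d\nu$ and $g=\sum_{n\ge0}P^n(u-\bar u)$. The series converges geometrically by (2.5), and $Mg=\gamma(u-\bar u)$. Therefore

$$
\tau^\Psi(x)=u(x)+(1+\gamma\bar u)\,\mathbb E[\widehat A]+H\big[1-\widetilde\psi(M)\big]g(x).\tag{4.2}
$$

The last term has no counterpart in (1.1). It is bounded by $\sup g-\inf g$, whatever the values of $\Psi$ and $\gamma$. Setting $s=0$ in (3.4), the probability of absorption on a subset $\Gamma\subset\partial\Omega$ is

$$
\pi^\Psi_\Gamma(x)=H\widetilde\psi(M)1_\Gamma(x).\tag{4.3}
$$

As a check, take $\Omega=(0,L)$. Equation (2.7) gives $u(x)=x(L-x)/(2\lambda v)+L/(2v)$. Thus $g=0$, and (4.2) reduces to (1.1) at $x=L/2$. The first identity in (2.6) determines the probability $p(x)$ of reaching $0$ first, and hence the rate $c$ at which $Y(a)$ changes ends:

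$$
p(x)=\frac{L-x+\lambda}{L+2\lambda},\qquad c=\frac{\gamma\lambda}{L+2\lambda}.\tag{4.4}
$$

Equation (4.3) then becomes $\pi_0^\Psi=\frac12+(p-\frac12)\widetilde\psi(2c)$, in agreement with Ref. [1].

### 4.2. Bounds at every tumbling rate

Suppose that $y\in\partial\Omega$ lies on the boundaries of balls $B_r$ and $B_R$ with $B_r\subset\Omega\subset B_R$. Every free trajectory from $y$ leaves these three sets in that order. Applying (2.7) and (2.8) to the two balls gives

$$
c_d\,r\le v\,u(y)\le\sqrt{\lambda^2+2c_d\lambda R+R^2/d}-\lambda\le R/\sqrt d .\tag{4.5}
$$

Since $He^{-aM}$ is a Markov operator, substituting into (4.1) proves (1.2). We note three consequences.

(a) Each bound uses only its own ball. In particular, the lower bound applies to every $C^2$ domain, convex or not.

(b) In a ball, both bounds in (1.2) become exact as $\lambda\to\infty$. By §4.4, the upper bound also becomes exact as $\lambda\to0$. At any $\lambda$, the ratio of the two bounds is at most $1/(c_d\sqrt d)$. This equals $\pi/\sqrt8\approx1.11$ for a disk and $2/\sqrt3\approx1.15$ for $d=3$.

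(c) In a ball, the coefficient of $\mathbb E[\widehat A]$ tends to $1+c_d\gamma R/v$ as $\alpha\to0$ and to $1+\gamma R/(\sqrt d\,v)$ as $\alpha\to\infty$. Its independence of the bulk tumbling rate in (1.1) is thus special to $d=1$.

### 4.3. Domains in which only the mean threshold matters

We first show that *$\tau^\Psi(x)$ depends on $\Psi$ only through $\mathbb E[\widehat A]$, for every $x\in\Omega$, if and only if $u$ is constant on $\partial\Omega$.*

If $u$ is constant on the wall, then $g=0$ in (4.2). Conversely, suppose that only the mean matters. Comparing fixed thresholds with two-point distributions shows that the MFPT for a fixed threshold $a$ is affine in $a$. By (4.1), $He^{-aM}u(x)$ is then independent of $a$. Letting $a\to0$ and $a\to\infty$ gives $Hu=\bar u$ in $\Omega$.

By continuity, $f=u-\bar u$ satisfies $Pf=0$ on the wall. According to (2.5), $P'=2P-1$ is a Markov operator that strictly contracts $\sup f-\inf f$. Since $P'f=-f$, the function $f$ is constant, as claimed.

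In Appendix B we prove that a convex domain with $u$ constant on its boundary is a ball. No smoothness is required. The converse holds by symmetry, and so:

*For any fixed $\alpha,\gamma,v>0$, the MFPT in a bounded convex domain depends only on the mean threshold, from every starting point, if and only if the domain is a ball.*

This is a kinetic analog of Serrin's theorem [13]. Let $U$ solve $\Delta U=-1$ with $U=0$ on $\partial\Omega$, and set $\varphi=-\partial_{\mathbf n}U$. Serrin proved that $\varphi$ is constant on the boundary of a smooth bounded domain only if the domain is a ball. His theorem does not need convexity, but ours does.

To see this, consider the shell $b<|x|<1$ with $d=2$ or $3$. On the wall, $u$ takes two values $u_{\rm in}$ and $u_{\rm out}$, which are continuous in $\alpha$ by (2.3).

As $\alpha\to0$ we have $vu\to\langle\rho\rangle$. Consider a ray at angle $\vartheta<\pi/2$ to the inward normal. From the inner wall, $\rho=(1-b^2\sin^2\vartheta)^{1/2}-b\cos\vartheta$. From the outer wall, $\rho=\cos\vartheta-(b^2-\sin^2\vartheta)^{1/2}$ if $\sin\vartheta<b$, and $\rho=2\cos\vartheta$ otherwise. Integration gives

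$$
\lim_{\alpha\to0}v(u_{\rm out}-u_{\rm in})=\begin{cases}\dfrac1\pi\big[2-2\mathsf E+(1-b^2)\mathsf K\big],&d=2,\\[2mm]\dfrac{1-b^2}{4}\Big[1-\dfrac{1-b}{b}\,\mathrm{artanh}\,b\Big],&d=3,\end{cases}\tag{4.6}
$$

where $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals of modulus $b$. Both expressions are positive. The first bracket vanishes at $b=1$ and has derivative $-[\mathsf E-(1-b^2)\mathsf K]/b<0$. For the second, $\mathrm{artanh}\,b<b/(1-b)$.

As $\alpha\to\infty$, equation (4.8) below gives $vu\to\sqrt d\,\varphi$. The radial derivative of $U$ is $U'(r)=Cr^{1-d}-r/d$. Its integral over $[b,1]$ vanishes, so $C>0$ and $U'$ is strictly convex. Hence $\varphi_{\rm in}-\varphi_{\rm out}=U'(b)+U'(1)>0$.

The difference $u_{\rm out}-u_{\rm in}$ therefore changes sign. *Every annulus and every three-dimensional spherical shell has a tumbling rate at which the MFPT depends only on the mean threshold.*

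### 4.4. Limit of short runs

Let $d\geq2$ and let $\partial\Omega$ be $C^\infty$. Denote by $\mathcal Ef$ the harmonic extension of $f$ and by $\Lambda f=\partial_{\mathbf n}\mathcal Ef$ the Dirichlet-to-Neumann operator. Set $D=v\lambda/d$ and $\Lambda_\lambda=\sqrt d\,(1-P)/\lambda$. In Appendix C we prove that, as $\lambda\to0$,

$$
\|(\Lambda_\lambda-\Lambda)f\|_\infty+\|(H-\mathcal E)f\|_\infty\le o(1)\|f\|_{C^5},\tag{4.7}
$$

and that, uniformly in position,

$$
Du=U+O(\lambda)\ \text{ in }\Omega,\qquad Du=\frac{\lambda}{\sqrt d}\,[\varphi+o(1)]\ \text{ on }\partial\Omega.\tag{4.8}
$$

The operator $\Lambda$ is nonnegative, self-adjoint and elliptic of order one, and its kernel consists of the constants [14]. Let $0=\sigma_0<\sigma_1\le\dots$ be its eigenvalues, and let $V_n$ be the harmonic extensions of its $L^2(\partial\Omega)$-orthonormal eigenfunctions.

For smooth $f$ with surface average $f_0$, Sobolev embedding gives $\|e^{-\ell\Lambda}(f-f_0)\|_{C^5}\le C_fe^{-\sigma_1\ell}$. We also have

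$$
e^{-\ell\Lambda_\lambda}f-e^{-\ell\Lambda}f=\int_0^\ell e^{-(\ell-\ell')\Lambda_\lambda}(\Lambda-\Lambda_\lambda)e^{-\ell'\Lambda}(f-f_0)\,d\ell'.
$$

Since $e^{-\ell\Lambda_\lambda}$ is a Markov operator, (4.7) implies

$$
\sup_{\ell\ge0}\big\|He^{-\ell\Lambda_\lambda}f-\mathcal Ee^{-\ell\Lambda}f\big\|_\infty\to0.\tag{4.9}
$$

Now put $\ell=\gamma\lambda a/\sqrt d$, so that $aM=\ell\Lambda_\lambda$. By (4.8) and (4.9),

$$
\gamma He^{-aM}u\,da=D^{-1}\big[\mathcal Ee^{-\ell\Lambda}\varphi+o(1)\big]d\ell
$$

uniformly in $\ell$. The limit operator in (4.9) is Markov, so $\mathcal Ee^{-\ell\Lambda}\varphi\ge\min\varphi$, which is positive by Hopf's lemma. The error is therefore also small in relative terms. Substituting into (4.1) and using Green's identity $\int_{\partial\Omega}\varphi V_n=\int_\Omega V_n$, we obtain

$$
\tau^\Psi(x)-\mathbb E[\widehat A]=\frac{1+o(1)}{D}\left[U(x)+\frac{|\Omega|}{|\partial\Omega|}\mathbb E[\widehat\ell\,]+\sum_{n\ge1}\frac{1-\mathbb E[e^{-\sigma_n\widehat\ell}]}{\sigma_n}V_n(x)\int_\Omega V_n\right],\tag{4.10}
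$$

where $\widehat\ell=\gamma\lambda\widehat A/\sqrt d$. The error is uniform over $v$, $\gamma$, all thresholds of finite mean, and $x$ in compact subsets of $\Omega$. The right-hand side is the MFPT of the Brownian model [3] with local time threshold $\widehat\ell$. Taking large thresholds shows in particular that

$$
v\bar u\to\sqrt d\,|\Omega|/|\partial\Omega|.\tag{4.11}
$$

Similarly, if the edge of $\Gamma$ has zero area, then with the same uniformity

$$
\pi_\Gamma^\Psi(x)=\sum_{n\ge0}\mathbb E[e^{-\sigma_n\widehat\ell}]\,V_n(x)\int_\Gamma V_n+o(1).\tag{4.12}
$$

To prove this, apply (4.9) to smooth functions $f_-\le1_\Gamma\le f_+$. The gap between the two limits is at most $C\int_{\partial\Omega}(f_+-f_-)$, because the Poisson kernel is bounded for $x$ in a compact set and $e^{-\ell\Lambda}$ preserves positivity and integrals. This gap can be made arbitrarily small.

Diffusion limits of transport processes with reflecting walls are classical [15,16]. Equations (4.10) and (4.12) add the explicit conversion from occupation time to local time, and uniformity in the threshold law.

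## 5. Several boundary occupation times

Divide the wall into parts $\Gamma_1,\dots,\Gamma_N$ with $\nu_j=\nu(\Gamma_j)>0$. Absorption now occurs when the occupation time of some $\Gamma_j$ exceeds its own threshold $\widehat A_j\in(0,\infty)$. The thresholds are independent of the motion but may depend on each other. Propagators for the analogous Brownian problem are studied in Refs. [17,18]. Here we use martingales, which avoids a multiple Laplace inversion.

First fix the thresholds, and let $a_j(a)=\int_0^a1_{\Gamma_j}(Y(a'))\,da'$. The total occupation time at absorption is

$$
S=\inf\{a:a_j(a)>\widehat A_j\text{ for some }j\}.
$$

It is a stopping time bounded by $\sum_j\widehat A_j$. The processes

$$
t(a)-a-\gamma\int_0^au(Y)\,da'\qquad\text{and}\qquad f(Y(a))+\int_0^aMf(Y)\,da'
$$

are martingales in $a$, for any bounded $f$. Optional stopping with $f=g$ gives

$$
\mathbb E_x[\mathcal T]=u(x)+(1+\gamma\bar u)\,\mathbb E_x[S]+Hg(x)-\mathbb E_x[g(Y(S))].\tag{5.1}
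$$

To estimate $\mathbb E[S]$, set

$$
\Delta_j=a_j(S)/\nu_j-S,\qquad \widehat A_*=\min_j\widehat A_j/\nu_j .
$$

By (2.5) there are bounded functions $g_j$ with $Mg_j=1_{\Gamma_j}/\nu_j-1$. Thus $\Delta_j$ is the sum of a bounded term and a stopped martingale with bounded jumps at rate $\gamma$. Hence

$$
|\mathbb E[\Delta_j]|\le C,\qquad\mathbb E|\Delta_j|\le C\big(1+\sqrt{\mathbb E[S]}\big),
$$

where $C$ denotes constants independent of $x$ and of the thresholds.

For the index attaining the minimum in $\widehat A_*$, we have $S+\Delta_j\le\widehat A_*$. For the index at which absorption occurs, we have $S+\Delta_j\ge\widehat A_*$. Therefore

$$
\widehat A_*-\sum_j\mathbb E|\Delta_j|\le\mathbb E[S]\le\widehat A_*+C,
$$

and (5.1) yields

$$
-C\Big(1+\sqrt{\widehat A_*}\Big)\le\mathbb E_x[\mathcal T\mid\widehat A_1,\dots,\widehat A_N]-(1+\gamma\bar u)\widehat A_*\le C.\tag{5.2}
$$

Averaging over the thresholds shows that *the MFPT is finite if and only if $\mathbb E[\min_j\widehat A_j]<\infty$.* For independent thresholds with tails of order $a^{-\beta_j}$, the condition is $\sum_j\beta_j>1$. The MFPT can thus be finite even when every threshold has infinite mean.

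On the interval, $\mathbb E[S]$ can be found exactly. Each end launches crossings to the other end as a Poisson process of rate $c$ in its own occupation time, with $c$ given by (4.4). Let $n_0$ and $n_L$ count the points of these two processes below the respective thresholds. Given the thresholds, they are independent Poisson variables with means $c\widehat A_0$ and $c\widehat A_L$.

A particle that reaches $0$ first makes $\min(2n_0,2n_L+1)$ crossings, and it is absorbed at $0$ exactly when $n_0\le n_L$. The other case is symmetric. Since the mean number of crossings is $c\,\mathbb E[S]$, equation (5.1) gives

$$
\tau(x)=u(x)+\frac1c\Big(1+\frac{\gamma L}{2v}\Big)\Big\{2\,\mathbb E[\min(n_0,n_L)]+p(x)\mathbb P[n_0>n_L]+(1-p(x))\mathbb P[n_0<n_L]\Big\}.\tag{5.3}
$$

The same argument gives $\pi_0(x)=\mathbb P[n_0<n_L]+p(x)\mathbb P[n_0=n_L]$. For independent thresholds, this is the Bessel function integral of Ref. [1].

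For equal fixed thresholds $a\to\infty$, we have $\widehat A_*=2a$ and $2\,\mathbb E[\min(n_0,n_L)]=2ca-(2+o(1))\sqrt{ca/\pi}$. The square root in (5.2) therefore cannot be improved.

## 6. Discussion

Equation (1.1) has two notable features: it involves only the mean threshold, and the coefficient of that mean does not depend on the bulk tumbling rate. Among convex domains, the first feature holds exactly for balls. The second fails even for balls when $d\ge2$, although (1.2) limits the variation to about 11% in a disk and 15% in three dimensions.

Several questions remain open. For $d\ge2$, equations (4.2) and (4.3) involve convergent operator series, and we have no closed form for $\bar u$ at intermediate run lengths. We have not obtained a convergence rate in (4.10), or classified the nonconvex domains for which $u$ is constant on the wall. Finally, we assumed that a bound particle does not slide and that a tumble erases its previous direction. Sliding particles and active Brownian particles would require a different wall process.

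## Appendix A: Proof of the inequalities (2.8)

**Variation of the domain.** For convex $\Omega$, we have $Kf=k*(1_\Omega f)$ on $\overline\Omega$. The equation $w=1+k*(1_\Omega w)$ then extends $w$ to a bounded, uniformly continuous function on $\mathbb R^d$. Define $J(\Omega)=\int_\Omega w$.

Let $w'$ be the corresponding function for a second convex domain $\Omega'$. Multiply the equation for $w$ by $1_{\Omega'}w'$ and the equation for $w'$ by $1_\Omega w$. Integrating and subtracting gives

$$
J(\Omega')-J(\Omega)=\int(1_{\Omega'}-1_\Omega)\,w\,w'\,dx.\tag{A.1}
$$

For domains inside a fixed ball, subtracting the two equations directly gives $\|w'-w\|_\infty\le C\|k*1_{\Omega\triangle\Omega'}\|_\infty$. This tends to zero with $|\Omega\triangle\Omega'|$, since $k$ is integrable.

**Notation for the ball.** Let $B$ be the ball $|x|<R$, and choose units with $v=1$. Let $\theta(x,\omega)$ and $h(x,\omega)$ be the means of $T_0$ and $\mu_*$ given the initial direction $\omega$. Conditioning on the first run shows that both are absolutely continuous along chords, with

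$$
\lambda\,\omega\cdot\nabla\theta=\theta-\lambda w,\qquad\lambda\,\omega\cdot\nabla h=h-\langle h\rangle.\tag{A.2}
$$

Here $\lambda w=\lambda+\langle\theta\rangle$. Optional stopping in (2.6) gives

$$
\theta=\frac{R^2-|x|^2}{2\lambda}-x\cdot\omega+Rh.\tag{A.3}
$$

For $F$ defined on $(0,1]$, write $[F]=\langle F(\omega_1)1_{\omega_1>0}\rangle$. Then $2[\mu]=c_d$ and $(d+1)[\mu^3]=2[\mu]$.

At the wall, outgoing directions with $\omega\cdot\mathbf n=\mu$ have $\theta=0$ and $h=\mu$. For incoming directions with $\omega\cdot\mathbf n=-\mu$, write $h=\eta(\mu)$, so that $\theta=R(\mu+\eta)$. Setting $\delta=\eta-\mu$, we have

$$
m=[\mu+\eta]=c_d+[\delta].
$$

We will repeatedly use the identity $\int_B\langle\omega\cdot\nabla F\rangle=\int_{\partial B}\langle(\omega\cdot\mathbf n)F\rangle$, which follows by integrating along chords.

**Lower bound.** For bounded $F$ and $G$, let $h_F$ and $h_G$ be the means of $F(\mu_*)$ and $G(\mu_*)$, with incoming values $\eta_F$ and $\eta_G$. Both satisfy the second equation in (A.2). Hence $\langle\omega\cdot\nabla(h_F(x,\omega)h_G(x,-\omega))\rangle=0$, which gives the reciprocity relation $[\mu F\eta_G]=[\mu G\eta_F]$.

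Thus the joint measure $\mathcal R$ of the entry and arrival cosines $(\mu,\mu_*)$, weighted by $\mu$, is symmetric. Symmetrizing the integrands gives

$$
[\delta]=\frac12\int\Big(\frac{\mu_*}{\mu}+\frac{\mu}{\mu_*}-2\Big)d\mathcal R\ge0,\qquad[\mu^2\delta]=-\frac12\int(\mu-\mu_*)^2d\mathcal R\le0.\tag{A.4}
$$

The first inequality is $m\ge c_d$.

**Upper bound.** We use a scaling identity of Rellich–Pohozaev type, in the spirit of the quadratic integrals of planar radiative transfer [19]. By (A.1), $\partial_RJ=|\partial B|(1+Rm/\lambda)^2$. Also, $J$ is homogeneous of degree $d$ in $(R,\lambda)$, and $R|\partial B|=d|B|$. Therefore

$$
(\lambda+Rm)^2=\frac{\lambda^2J}{|B|}-\frac{\lambda^3\partial_\lambda J}{d|B|}.\tag{A.5}
$$

For the first term on the right, (A.2) gives $\langle\omega\cdot\nabla(h(x,\omega)\theta(x,-\omega))\rangle=\langle h\rangle$. Hence $\int_B\langle h\rangle=d|B|\,[\mu^2(\mu+\eta)]$, and (A.3) yields

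$$
\frac{\lambda^2J}{|B|}=\lambda^2+\frac{R^2}{d+2}+d\lambda R\,[\mu^2(\mu+\eta)].\tag{A.6}
$$

For the second term, put $f=1_Bw$. The kernel $k$ is differentiable in $\lambda$ as an element of $L^1$, so $\partial_\lambda J=\int f\,(\partial_\lambda k*f)$. Its Fourier transform satisfies

$$
\widehat k(\xi)=\Big\langle\frac1{1+\lambda^2(\omega\cdot\xi)^2}\Big\rangle,\qquad-\lambda\partial_\lambda\widehat k=2\Big\langle\frac{\lambda^2(\omega\cdot\xi)^2}{(1+\lambda^2(\omega\cdot\xi)^2)^2}\Big\rangle.
$$

Extend $\theta$ to $\mathbb R^d$ by $\theta=\int_0^\infty e^{-t/\lambda}f(x+t\omega)\,dt$, so that $\widehat\theta=\lambda\widehat f/(1-i\lambda\omega\cdot\xi)$. Denote the part that is odd in $\omega$ by a subscript $o$. Plancherel's theorem then gives

$$
-\lambda^3\partial_\lambda J=2\int_{\mathbb R^d}\langle\theta_o^2\rangle\,dx.\tag{A.7}
$$

Outside $B$, along each line that meets $B$, $|\theta_o|$ decays as $e^{-t/\lambda}$ from the value $R(\mu+\eta)/2$ at both ends of the chord. It vanishes on all other lines. Hence

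$$
\int_{\mathbb R^d\setminus B}\langle\theta_o^2\rangle=\tfrac14\lambda R^2|\partial B|\,[\mu(\mu+\eta)^2].\tag{A.8}
$$

Inside $B$ we have $\theta_o=-x\cdot\omega+Rh_o$. The cross term in $\theta_o^2$ integrates to zero, because $\langle\omega\cdot\nabla((R^2-|x|^2)h)\rangle=-2\langle(x\cdot\omega)h_o\rangle$. Moreover, by (A.2),

$$
\langle h_o^2\rangle\le\langle(h-\langle h\rangle)^2\rangle=\tfrac12\lambda\langle\omega\cdot\nabla h^2\rangle .
$$

It follows that

$$
\int_B\langle\theta_o^2\rangle\le\frac{R^2|B|}{d+2}+\tfrac12\lambda R^2|\partial B|\,[\mu(\mu^2-\eta^2)].\tag{A.9}
$$

Substituting (A.6)–(A.9) into (A.5) and dividing by $\lambda R$, we find

$$
\begin{aligned}
\frac R\lambda\Big(m^2-\frac1d\Big)&\le-2[\mu+\eta]+d[\mu^2(\mu+\eta)]+[\mu(\mu^2-\eta^2)]+\tfrac12[\mu(\mu+\eta)^2]\\
&=-2[\delta]+d[\mu^2\delta]-\tfrac12[\mu\delta^2].
\end{aligned}
$$

The terms without $\delta$ cancel because $(d+1)[\mu^3]=2[\mu]$. By (A.4), the right-hand side is at most $-2[\delta]=-2(m-c_d)$. This proves (2.8).

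## Appendix B: Convex domains with constant mean excursion time

We combine a domain derivative with continuous Steiner symmetrization. Brock and Henrot used this strategy for elliptic problems [20], and Ref. [21] uses it for interaction energies. Related characterizations of balls by integral equations have been obtained with moving planes [22].

Let $\Omega$ be convex with $d\ge2$, and suppose that $w$ equals a constant $w_0$ on $\partial\Omega$. Choose any axis, write $x=(x',z)$, and represent the domain as $\Omega=\{|z-\zeta(x')|<l(x')\}$. For $0\le t\le1$, define

$$
\Omega_t=\{|z-(1-t)\zeta(x')|<l(x')\}.
$$

These sets have equal volumes. They are convex because $l\pm\zeta$ are concave. The set $\Omega_t\triangle\Omega$ has volume $O(t)$ and lies within distance $O(t)$ of $\partial\Omega$. By (A.1) and the uniform convergence $w_t\to w$,

$$
J(\Omega_t)-J(\Omega)=\int(1_{\Omega_t}-1_\Omega)(w\,w_t-w_0^2)\,dx=o(t).\tag{B.1}
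$$

On the other hand, (2.3) gives $J=\sum_{n\ge0}J_n$, where

$$
J_n(\Omega)=\int_{\Omega^{n+1}}\prod_{i=1}^nk(x_i-x_{i-1})\,dx_0\cdots dx_n.
$$

Fix the transverse coordinates $x_i'$. Each factor is then a positive superposition of indicators of sets $|z_i-z_{i-1}|<r_i$. Thus $J_n(\Omega_t)$ is a positive superposition of volumes $|C\cap(Q+(1-t)\boldsymbol\zeta)|$ in $\mathbb R^{n+1}$, where $C$ and $Q$ are convex and symmetric about the origin.

Anderson's theorem [23] states that such a volume is nondecreasing in $t\in[0,1]$. Every $J_n(\Omega_t)$ is therefore nondecreasing, and (B.1) implies

$$
0\le J_1(\Omega_t)-J_1(\Omega)=o(t).\tag{B.2}
$$

Two distinct chords with half-lengths $l_0,l_1$ contribute $F((1-t)|\zeta(x_0')-\zeta(x_1')|)$ to $J_1(\Omega_t)$, where

$$
F(\beta)=\int_{-l_0}^{l_0}G(z+\beta)\,dz,\qquad G(z)=\int_{-l_1}^{l_1}k(x_0'-x_1',z-z')\,dz'.
$$

The function $G$ is even and strictly decreasing in $|z|$. Hence $F'(\beta)=G(l_0+\beta)-G(l_0-\beta)<0$ for $\beta>0$. Dividing (B.2) by $t$ and applying Fatou's lemma shows that $\zeta(x_0')=\zeta(x_1')$ almost everywhere.

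Thus $\Omega$ has a hyperplane of symmetry normal to every direction. All of these hyperplanes pass through its centroid, so $\Omega$ is a ball.

## Appendix C: Proof of equations (4.7) and (4.8)

Consider the free walk $Z_n=x+\lambda\sum_{i\le n}\xi_i\omega^{(i)}$, where the $\xi_i$ are unit exponential variables and the $\omega^{(i)}$ are uniform directions. Let $n_*$ be the run during which the wall is reached, and let $\omega_*$ be its direction. Then $\mathbb E[n_*]=w(x)$.

By lack of memory, $Z_{n_*}=Y_0+\lambda\xi\omega_*$, where $\xi$ is a unit exponential variable independent of $(Y_0,\omega_*)$. Wald's identity $\mathbb E|Z_{n_*}-x|^2=2\lambda^2w(x)$ then gives $w=O(\lambda^{-2})$.

Let $F\in C^4(\mathbb R^d)$ have bounded derivatives and satisfy $\Delta F=-\beta$ in $\Omega$, with $\beta$ constant. One step from a point of $\overline\Omega$ changes the mean of $F$ by $-\beta\lambda^2/d+O(\lambda^4\|F\|_{C^4})$. Summing up to $n_*$ and expanding $F(Z_{n_*})$ about $Y_0$, we obtain

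$$
HF(x)-F(x)+\lambda\,\mathbb E_x[\omega_*\cdot\nabla F(Y_0)]=-\frac{\beta\lambda^2}{d}w(x)+O(\lambda^2\|F\|_{C^4}).\tag{C.1}
$$

Next we show that, uniformly in $y\in\partial\Omega$,

$$
\mathbb E_y|Y_0-y|\to0,\qquad\mathbb E_y[\omega_*]\to\mathbf n(y)/\sqrt d.\tag{C.2}
$$

Move $y$ to the origin, rotate $\mathbf n(y)$ to a fixed direction, and divide lengths by $\lambda$. In any fixed ball, the wall is then a graph over the tangent plane with $C^1$ norm $O(\lambda)$, uniformly in $y$.

Almost every rescaled path enters the outer half-space after finitely many runs, with no run parallel to the plane and no later tumble on it. For such a path and all small enough $\lambda$, the wall and the plane are reached during the same run. Bounded convergence gives the first limit in (C.2) and reduces the second to the half-space.

In the half-space, the tangential part of $\mathbb E[\omega_*]$ vanishes by symmetry. The normal overshoot $\xi\,\omega_*\cdot\mathbf n$ is the first ladder height of a random walk with symmetric, continuously distributed steps of variance $\sigma^2=2/d$. By Spitzer's formula [24, §XVIII.5], the mean ladder height of such a walk is $\sigma/\sqrt2$. Since $\mathbb E[\xi]=1$, this proves (C.2). For $d=3$, the value $1/\sqrt3$ is the classical Hopf–Bronstein constant of radiative transfer.

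Finally, we apply (C.1) twice. First take $F$ to be an extension of $\mathcal Ef$ to $\mathbb R^d$. Then $\beta=0$, and $\|F\|_{C^4}\le C\|f\|_{C^5}$ by the Schauder estimates. Together with (C.2), this gives (4.7). Second, take $F$ to be an extension of $U$, so that $\beta=1$ and $HF=0$. Since $Du=\lambda^2(w-1)/d$, this gives (4.8).
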